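# Arbitrary frustrated quantum magnets in two-dimensional ion crystals under uniform illumination

Claude

*Autonomous unpublished manuscript*

**Two-dimensional (2D) ion crystals driven by global laser beams can simulate frustrated quantum magnets [1,2]. However, a global Ising drive on $N$ ions spans at most $N-1$ independent coupling patterns, whatever its spectrum [3,5], and existing routes to arbitrary couplings add a field that distinguishes the ions. Here we prove, in the standard Lamb–Dicke model, that no such field is needed. Uniform beams in a static harmonic trap can simulate a spin Hamiltonian if and only if it shares the symmetry of the crystal, a group of at most four elements. This gives at least $N(N-1)/8$ independent Ising couplings. If four ions are reserved, every magnet on the remaining spins is accessible. The protocol is deterministic and needs neither intermediate measurement nor ground-state cooling. For compact crystals it produces any allowed Ising evolution with $O(N^2\log N)$ pulses, which is optimal up to logarithms. It also prepares superpositions of exponentially many frustrated ground states with fidelity arbitrarily close to one. For seven ions, four force pulses give the nearest-neighbour triangular antiferromagnet exactly. The results are analytical, and we report no experiment or numerical simulation.**

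The low-energy physics of a frustrated magnet depends on a balance between competing bonds. A weak unwanted coupling can lift an extensive degeneracy and select a different phase. The value of a quantum simulator therefore depends on which bond patterns it can produce accurately.

Qiao *et al.* [1] simulated Ising magnets in 2D crystals of four, seven and ten ions. They selected the couplings through the detuning of global Raman beams and reached the ground states with probabilities of 46–73%. Global drives have since been applied to 300 ions [2], and multi-tone drives give independent control of each vibrational mode [3,4]. Kyprianidis *et al.* [3] showed that a coupling matrix is accessible in this way exactly when its Laplacian form is diagonal in the mode basis. Recent optimization methods approach this limit but remain within it [5].

Going further has required an additional resource. Examples are addressed spin flips [6–8], shelving of chosen ions [9], optical tweezers [10], static gradients [11] and spin-independent electric drives [12]. Symmetry arguments do not decide whether such a resource is necessary. Geometric symmetry is the only obstruction to global control of a qubit chain [13], but some graphs without any symmetry are not controllable [14]. Qubits coupled identically to one oscillator reach only permutation-invariant operations [15].

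Here we determine which magnets a uniformly illuminated 2D crystal can simulate, and we construct the pulse sequences. The crystal itself supplies the missing resource. In its two tilt modes, the displacement of each ion is proportional to one of its in-plane coordinates. Once the amplitudes of these modes are known, each ion carries an address that a uniform force can read. We show that the same beams can fix the amplitudes up to sign, starting from thermal motion. We also show that the unknown signs amount only to a symmetry of the crystal.

We consider $N$ identical ions at non-collinear equilibrium positions $\mathbf r_i=(X_i,Y_i)$ in a static harmonic trap. We use the linear spin–motion coupling that underlies Refs. [1–5], with the spin axes labelled so that the force acts along $\sigma_z$:

$$
H(t)=\sum_m\frac{\omega_m}{2}(q_m^2+p_m^2)+f(t)\sum_i z_i\,\sigma_z^{(i)}+\mathbf B(t)\cdot\sum_i\boldsymbol\sigma^{(i)} .\tag{1}
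$$

Here $z_i=\sum_m b_{i,m}q_m/\sqrt{\omega_m}$ is the out-of-plane displacement and $\mathbf b_m$ are the normal modes. The only controls are $f(t)$ and $\mathbf B(t)$, which are the same for all ions. The spins start in $|\!\uparrow\cdots\uparrow\rangle$. The modes start in thermal states whose occupations depend only on frequency and are at most $\bar n$. **We assume that the two tilt frequencies are nondegenerate.** The positions need not form a lattice.

Let $\Gamma$ be the group of the four sign changes $(X,Y)\to(\pm X,\pm Y)$, and let $G\subseteq\Gamma$ consist of those that map the crystal to itself. Each $g\in G$ permutes the spins by a unitary $\Pi_g$. Measuring distances in the maximum norm, we set $R=\max_i\|\mathbf r_i\|$ and let $d$ be the largest length with two properties:

- Distinct ions are at least $d$ apart.
- Each element of $\Gamma\setminus G$ sends some ion to a point at least $d$ from every ion.

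Costs depend on $\rho=R/d$. We call a family of crystals *compact* if $\rho=O(\sqrt N)$. This holds at bounded aspect ratio and roughly uniform density, provided that any broken symmetry is broken on the scale of the ion spacing.

The protocol uses three kinds of pulse. A *rotation* acts equally on all spins. A *kick* is a spin-dependent displacement of one tilt mode. A *loop* is a uniform all-to-all Ising gate. A first sequence of kicks and rotations prepares the tilt modes. All later pulses commute with the addresses and therefore preserve them.

**Theorem.** *For $0<\epsilon<1$ there is a target-independent preparation sequence of $O(N\rho(\bar n+1)\epsilon^{-4})$ pulses, after which any circuit $C$ of $n_{\rm op}$ operations can be run at the costs below, where $\Lambda=\log(N\rho\,n_{\rm op}/\epsilon)$.*

| Operation | Pulses |
|---|---|
| Any gate on one or two chosen spins | $O(\rho\Lambda)$ |
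| Independent rotations of all spins | $O(\rho^2\Lambda)$ |
| $\exp(-i\sum_{j<k}\Theta_{jk}\sigma_z^{(j)}\sigma_z^{(k)})$ for any $\Theta$ | $O(N\rho^2\Lambda)$ |

*Up to a total error $\epsilon$ in trace distance, the spins undergo $\Pi_gC\Pi_g^\dagger$, where $g\in G$ is uniformly random and fixed throughout the run. Conversely, every spin channel generated by Eq. (1) is covariant under $G$.*

The proof is given in Methods 1–6. If $C$ commutes with every $\Pi_g$, the random element has no effect. The same holds, to the Trotter accuracy, when $C$ is a product formula [16] for a $G$-invariant Hamiltonian. Hence $e^{-iH_{\rm spin}t}$ can be simulated for all $t$ if and only if $H_{\rm spin}$ is $G$-invariant, and the simulation is efficient for few-body interactions. This covers the transverse-field ramps of Ref. [1], as well as Heisenberg and bond-dependent couplings.

Each $G$-orbit of ion pairs carries its own coupling, and there are at least $N(N-1)/8$ orbits. For 300 ions this means more than 11,000 independent couplings, compared with at most 299 for a multi-tone drive. For compact crystals at fixed $\epsilon$ and $\bar n$, an arbitrary invariant Ising evolution costs $O(N^2\log N)$ pulses, including preparation. Any scheme based on single-mode pulses of polynomial size needs $\Omega(N^2/\log N)$ (Method 8).

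The symmetry restriction can be removed at the price of at most four ions. We reserve one orbit of size $|G|$ or, if none exists, one mirror pair on each axis. The circuit flips one ion in each reserved orbit. The final site-resolved image then reveals $g$, and the data are relabelled accordingly. The remaining ions can simulate any magnet, and no run is discarded.

A much shorter sequence suffices for a centred hexagon of seven ions. Ref. [1] illustrates frustration with the nearest-neighbour antiferromagnet on this crystal, but implements other coupling patterns. That model is accessible to a multi-tone drive for a regular hexagon [3]. We show that it is inaccessible whenever the in-plane trap frequencies differ, as they do in Ref. [1]. Under three explicit nondegeneracy conditions, four force pulses and global rotations produce it exactly, along with every other $G$-invariant coupling (Method 7). These pulses close all phase-space trajectories and need no preparation stage.

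The theorem also extends the frustrated ground state of the hexagon to large systems. Assign ions to a patch of the triangular lattice with sublattices $\mathsf A,\mathsf B,\mathsf C$, and give each triangle three equal antiferromagnetic bonds. A configuration with no fully aligned triangle is a ground state [17]. Thus

$$
|\Psi\rangle=\tfrac{1}{\sqrt2}\big(|\!\uparrow_{\mathsf A}\downarrow_{\mathsf B}\rangle+|\!\downarrow_{\mathsf A}\uparrow_{\mathsf B}\rangle\big)\otimes|+\rangle_{\mathsf C}\tag{2}
$$

is a coherent superposition of $2^{|\mathsf C|+1}$ ground states. For the hexagon, these are the four configurations discussed in Ref. [1].

To prepare it, one layer of rotations puts $\mathsf C$ and one spin of $\mathsf A$ in $|+\rangle$, the rest of $\mathsf A$ up, and $\mathsf B$ down. One fan-out gate from that spin (Method 6) then gives Eq. (2). The fidelity is at least $1-\epsilon$, and a compact crystal needs $O(N\log(N/\epsilon))$ pulses after the preparation stage. Ground states of general models can be sought by a Trotterized ramp, whose length depends on the gap as usual.

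Centre-of-mass (COM) heating limited the ramp time in Ref. [1]. Within Eq. (1), the error caused by spatially uniform white field noise can be made to decrease as the pulses are slowed (Method 9). Other imperfections lie outside our analysis, including beam inhomogeneity, off-resonant carrier coupling, anharmonicity, and heating or drift of the tilt modes. The general construction also has large constants. In a compact crystal, its tilt amplitude per ion is a large multiple of $\sqrt{\bar n+1}/\epsilon$ zero-point lengths, and transient excursions can be larger. It would need a much smaller wave-vector difference than that of Ref. [1], or a magnetic-gradient force. We therefore claim a characterization and a scaling law, not an improved measured fidelity. The seven-ion sequence is the part closest to present experiments.

Uniform illumination thus restricts a 2D ion simulator only through the mirror and inversion symmetries of its crystal. Numerically optimized versions of these sequences may make arbitrary frustrated magnets practical in crystals that are too large to address optically.

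## Method

### 1: Trap conditions and symmetry

We set $\hbar$, the ion mass and the Coulomb constant to one. The transverse modes satisfy $K\mathbf b_m=\omega_m^2\mathbf b_m$, where

$$
K_{ij}=r_{ij}^{-3}\quad(i\ne j),\qquad K_{ii}=\omega_z^2-\sum_{j\ne i}r_{ij}^{-3},
$$

and $r_{ij}$ is the Euclidean distance. The uniform vector $\mathbf 1$ is the COM mode. It is nondegenerate because $\omega_z^2-K$ is the Laplacian of a connected graph.

In-plane force balance reads $\omega_x^2X_i=\sum_{j\neq i}(X_i-X_j)/r_{ij}^3$, and likewise for $Y$. Therefore

$$
K\mathbf X=(\omega_z^2-\omega_x^2)\mathbf X,\qquad K\mathbf Y=(\omega_z^2-\omega_y^2)\mathbf Y .
$$

These are the tilt modes. They are exact for every planar equilibrium, and our nondegeneracy assumption implies $\omega_x\neq\omega_y$.

Each $g\in G$ preserves $K$. Permuting the spins and displacements together therefore leaves Eq. (1) and the thermal state unchanged. Tracing out the motion gives a $G$-covariant channel, which proves the converse in the theorem.

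### 2: Generating the elementary pulses

Independent control of the modes is known [3,4], and we include a short proof. We work in the interaction picture of the free motion and write $S_m=\sum_ib_{i,m}\sigma_z^{(i)}$. For $\mathbf B=0$ the Magnus series ends at second order:

$$
U=\prod_m e^{-iS_m(\alpha_mq_m+\beta_mp_m)}\,e^{i\theta_mS_m^2},\tag{3}
$$

$$
\alpha_m+i\beta_m=\frac{1}{\sqrt{\omega_m}}\int f(t)e^{i\omega_mt}dt,\qquad \theta_m=\frac12\int f\,y_m\,dt .
$$

Here $y_m$ solves $\ddot y_m+\omega_m^2y_m=f$, starting from rest.

*The parameters $\alpha,\beta,\theta$ can be chosen freely for each distinct frequency.* To see this, take $f=\prod_l(\partial_t^2+\omega_l^2)h$, with $h$ smooth and compactly supported and the product running over distinct frequencies. All displacements then vanish, so the pulse is closed, and

$$
\theta_l=\frac1{4\pi}\int\frac{|\hat f(\mu)|^2}{\omega_l^2-\mu^2}\,d\mu .
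$$

Under rescaling and concatenation, the attainable vectors $\boldsymbol\theta$ form a convex cone. If this cone were not the whole space, some $\mathbf c\neq0$ would satisfy $\mathbf c\cdot\boldsymbol\theta\ge0$ on it. Concentrating $\hat h$ near $\pm\mu$ would give $\sum_lc_l/(\omega_l^2-\mu^2)\ge0$ at every nonresonant $\mu$. This is impossible, because the sum changes sign across a pole.

Arbitrary displacements follow from the linear independence of the sinusoids. A closed pulse then corrects the phases.

In particular, for any real $\kappa$ and $\theta$ we obtain exactly

$$
\text{kicks: } \exp\Big(\frac{i\kappa}{2}\,\xi\sum_iX_i\sigma_z^{(i)}\Big),\qquad
\text{loops: } L(\theta)=\exp\Big[-i\theta\Big(\sum_i\sigma_z^{(i)}\Big)^2\Big].
$$

Here $\xi$ is either quadrature of the $X$-tilt mode, and the same holds for $Y$. Every sequence can be inverted exactly by reversing its order and its signs.

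### 3: Shaping the response of the spins

In a sequence of rotations and kicks that involves a single quadrature $\xi$, we may treat $\xi$ as a number. The sequence acts as $\bigotimes_iW(\phi_i)$ with $\phi_i=\kappa\xi X_i$. This is quantum signal processing [18], which has been used to couple one qubit to functions of an oscillator quadrature [19].

We use Haah's decomposition theorem [18]. It states that an SU(2)-valued trigonometric polynomial in $\phi$ of degree at most $n$ is a product of at most $2n$ factors $e^{i\phi\sigma_z/2}$, interleaved with constant SU(2) matrices.

Let $P$ be a trigonometric polynomial of degree at most $n$ with $|P|\le1$. The Fejér–Riesz theorem gives $\tilde P$ of degree at most $n$ with $|P|^2+|\tilde P|^2=1$. Thus $2n$ kicks produce a $W$ whose upper-left entry is $P$. For any $F$ with $|F|=1$,

$$
\|W-\mathrm{diag}(F,\bar F)\|^2=|P-F|^2+|\tilde P|^2=2(1-\mathrm{Re}\,P\bar F)\le2|P-F| .\tag{4}
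$$

We approximate a unimodular function $F(\phi)$ by convolving it with a nonnegative normalized kernel, which ensures $|P|\le1$. Two cases are needed.

*Lipschitz functions.* If $F$ has Lipschitz constant $\tau$, Jackson's kernel gives $|P-F|\le c_0\tau/n$ with an absolute constant $c_0$.

*Step functions.* Use the kernel

$$
\chi(\phi)=\left[\frac{\sin(M\phi/2)}{M\sin(\phi/2)}\right]^{2\lambda},
$$

of degree $n=\lambda(M-1)$. Since $\chi\geq0$ and $\chi(0)=1$, its integral is at least $2\pi/(2n+1)\ge\pi/(\lambda M)$. Also $\chi\le(\pi/M|\phi|)^{2\lambda}$ on $[-\pi,\pi]$. Its normalized weight at $|\phi|\ge\gamma$ is therefore at most $2(\pi/M\gamma)^{2\lambda-1}$.

Take $M=\lceil e\pi/\gamma\rceil$. At distance at least $\gamma$ from every jump of $F$, we have $|P-F|\le4e^{1-2\lambda}$, and Eq. (4) bounds the error of $W$ by $5e^{-\lambda}$. Accuracy $\eta$ thus costs $O(\gamma^{-1}\log(1/\eta))$ pulses, regardless of the number of steps.

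### 4: Preparation of the tilt modes

Let $q,p$ be the quadratures of the $X$-tilt mode. Set

$$
s^2=\bar n+\tfrac12,\qquad \eta=\epsilon/8,\qquad \Delta=3s/\eta,\qquad p_0=6\rho\Delta .
$$

We apply $e^{ip_0|q|}$ to the mode, which shifts $p$ by $\pm p_0$ according to the sign of $q$.

*Implementation.* Let $q_{\max}=3s/\eta$ and $\kappa=\pi/(q_{\max}\max_i|X_i|)$. Take $F(\phi)=e^{i\tau|\phi|}$ on $[-\pi,\pi]$, with $\tau\kappa\sum_i|X_i|=p_0$. Then $\tau\le p_0q_{\max}/\pi$.

For $|q|\le q_{\max}$, the amplitude for all spins to remain up is $\prod_iP(\kappa qX_i)$. It lies within $Nc_0\tau/n$ of $e^{ip_0|q|}$. By Chebyshev's inequality, the thermally averaged squared error of the state is at most

$$
\frac{2Nc_0\tau}{n}+4\Pr(|q|>q_{\max})\le\frac{2Nc_0\tau}{n}+\frac{4\eta^2}{9}.
$$

Hence $n=O(N\rho s^2\eta^{-4})$ gives trace distance at most $\eta$ from the ideal state, in which the spins are again polarized.

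*Distribution of $p$.* Split a Fock wavefunction as $\psi=\psi_++\psi_-$, supported on $q>0$ and $q<0$. Then $e^{ip_0|q|}\psi=e^{ip_0q}\psi_++e^{-ip_0q}\psi_-$. Integration by parts gives

$$
ip\,\hat\psi_\pm(p)=\pm\frac{\psi(0)}{\sqrt{2\pi}}+\widehat{(\psi')_\pm}(p).
$$

The part of $\psi_\pm$ with $|p|>\Delta$ therefore has norm at most $|\psi(0)|/\sqrt{\pi\Delta}+\|(\psi')_\pm\|/\Delta$. Adding the two parts and squaring,

$$
\Pr\big(\big||p|-p_0\big|>\Delta\big)\le\frac{8|\psi(0)|^2}{\pi\Delta}+\frac{4\|\psi'\|^2}{\Delta^2}.
$$

The thermal averages of $|\psi(0)|^2$ and $\|\psi'\|^2$ are at most $1/\sqrt\pi$ and $s^2$. Since $s\geq1/\sqrt2$, the probability is at most $0.68\eta+0.45\eta^2<\eta$.

We repeat the procedure for the $Y$-tilt mode. Let $u$ and $v$ be the two $p$ quadratures divided by $p_0$. The *address* of ion $i$ is $\mathbf a_i=(uX_i,vY_i)$. Apart from a total error $4\eta=\epsilon/2$,

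$$
\|\mathbf a_i-h\mathbf r_i\|\le\delta\equiv d/6\quad\text{for all } i,\tag{5}
$$

where $h\in\Gamma$ consists of the signs of $u$ and $v$. The four values of $h$ are equally likely, because the ideal prepared states are parity symmetric.

All later pulses commute with $u$ and $v$ and involve no other motional operator. The final spin state is therefore an average over $(u,v)$, and it suffices to treat fixed values that obey Eq. (5).

### 5: Addressing of individual ions

*Given sites $\mathbf r_k\in[-R,R]^2$ at mutual distance at least $d$, and angles $\vartheta_k$, there is a sequence acting as $\bigotimes_iw(\mathbf a_i)$ with the following properties for $\|\mathbf a\|\le R+d$, to any accuracy $\eta'$:*

- *(a) $w(\mathbf a)\approx e^{-i\vartheta_k\sigma_z}$ if $\|\mathbf a-\mathbf r_k\|\le\delta$.*
- *(b) $w(\mathbf a)\approx1$ if $\|\mathbf a-\mathbf r_k\|\ge4\delta$ for every $k$ with $\vartheta_k\ne0$.*

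In an irregular crystal, some ions may lie on the edge of any strip. We cancel their response with a group commutator, which acts as a logical AND, as in Barrington's construction [20].

Divide the plane into columns of width $\delta$. Consider a column that contains target sites, meaning sites with $\vartheta_k\ne0$. Their $Y$ coordinates differ by at least $d=6\delta$. Write $\mathbf a=(x,y)$ and apply Method 3 with $\phi=\pi x/[2(R+d)]$, or the same in $y$. Place the jumps at distance $2\delta$ from the column and from each target $Y_k$. After a global change of spin axis for $A$, this gives two sequences:

- $A(x)\approx i\sigma_x$ within $\delta$ of the column, and $A(x)\approx1$ at distance at least $3\delta$ from it.
- $B(y)\approx e^{i\vartheta_k\sigma_z/2}$ within $\delta$ of a target $Y_k$, and $B(y)\approx1$ at distance at least $3\delta$ from all of them.

Apply $ABA^{-1}B^{-1}$. If either factor is within $\eta''$ of the identity, the product is within $2\eta''$ of it, whatever the other factor does. This covers every address at least $4\delta$ from the targets in the column. Within $\delta$ of target $k$, the product is within $4\eta''$ of

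$$
\sigma_xe^{i\vartheta_k\sigma_z/2}\sigma_x\,e^{-i\vartheta_k\sigma_z/2}=e^{-i\vartheta_k\sigma_z}.
$$

An address within $\delta$ of one site is at least $5\delta$ from every other site. Treating the columns in turn therefore proves (a) and (b).

There are $O(\rho)$ columns. Each costs $O(\rho\log(\rho/\eta'))$ pulses, and a single target needs only one column.

### 6: Compilation of spin interactions

*Known signs.* Fix $h\in\Gamma$ and aim all sequences at the sites $h\mathbf r_k$. Suppose that the actual signs are $hg$ with $g\in G$. By Eq. (5) and property (a), we obtain any diagonal layer

$$
D(\boldsymbol\vartheta)=\exp\Big(-i\sum_k\vartheta_k\sigma_z^{(k)}\Big),
$$

with the ions relabelled by $g$. Euler angles and global rotations then give any layer of single-spin gates.

Entangling gates follow from a standard echo [21]:

$$
L(\theta)\,\sigma_x^{(k)}L(-\theta)\,\sigma_x^{(k)}=\exp\Big(-4i\theta\,\sigma_z^{(k)}\sum_{j\ne k}\sigma_z^{(j)}\Big).
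$$

At $\theta=\pi/16$ this equals the fan-out $F_k=\prod_{j\ne k}\mathrm{CNOT}_{k\to j}$, up to global rotations and rotations of spin $k$. It costs $O(\rho\Lambda)$ pulses and satisfies

$$
F_k\sigma_z^{(j)}F_k^{-1}=\sigma_z^{(k)}\sigma_z^{(j)}\quad(j\neq k),\qquad F_k\sigma_x^{(k)}F_k^{-1}=\prod_j\sigma_x^{(j)} .
$$

Consequently,

$$
\exp\Big(-i\sum_{k<j}\Theta_{kj}\sigma_z^{(k)}\sigma_z^{(j)}\Big)=\prod_kF_k\exp\Big(-i\sum_{j>k}\Theta_{kj}\sigma_z^{(j)}\Big)F_k^{-1}.
$$

Any two-spin gate is a product of a bounded number of single-spin gates and two-spin Ising rotations. Every operation in the theorem is thus a product of factors $VDV^{-1}$, where $V$ is a global rotation or a fan-out. The costs are those in the table. If $G=\Gamma$, the construction is complete.

*Unknown signs.* If $G\ne\Gamma$, the actual signs may belong to another coset $h'G$. We modify the sequence so that it does nothing in that case.

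By the definition of $d$, some site $h\mathbf r_k$ is at least $d$ from every point $h'\mathbf r_j$. For signs in $h'G$, no address is closer than $5\delta$ to this site. By property (b), a rotation aimed at it then acts as the identity. Define

$$
E=F_k\,e^{-i\pi\sigma_x^{(k)}/2}F_k^{-1},
$$

where $F_k^{-1}$ is the exact inverse of the pulse sequence for $F_k$. For signs in $hG$, $E$ flips all spins. For signs in $h'G$, it is the identity, whatever the sequence for $F_k$ does.

Now replace the sequence for each layer $D(\boldsymbol\vartheta)$ by

$$
E\,D(\boldsymbol\vartheta/2)^{-1}E^{-1}D(\boldsymbol\vartheta/2).
$$

This still gives $D(\boldsymbol\vartheta)$ for signs in $hG$. It gives the identity for signs in $h'G$, and also whenever the sequence for $D(\boldsymbol\vartheta/2)$ already does so.

Nest this replacement once for each of the at most three other cosets. The resulting layer acts only for signs in $hG$, and so does every factor $VDV^{-1}$ built from it. Finally, run each factor once for a representative $h$ of every coset. Exactly one copy acts. These steps increase the cost by a constant factor.

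*Errors.* The circuit uses $O(Nn_{\rm op})$ addressing sequences, each acting on $N$ spins. Errors of unitaries add in operator norm. Choosing $\eta'$ to be a small constant times $\epsilon/(N^2n_{\rm op})$ makes their sum at most $\epsilon/2$. Together with Method 4, this proves the theorem. ∎

### 7: Exact sequence for seven ions

The crystal consists of a centre O, a pair P at $(\pm\ell,0)$ and a quartet Q at $(\pm x_0,\pm y_0)$. There are eight invariant couplings. Three connect Q to the other ions: OQ, near PQ and far PQ. The other five are OP, PP, and the three QQ couplings between ions related by $X\to-X$, by $Y\to-Y$ and by inversion.

Assume that the seven mode frequencies are distinct and that

$$
\ell^2\ne2x_0^2,\qquad 2K_{\rm OQ}\ne K_{\rm PQ}^{\rm near}+K_{\rm PQ}^{\rm far}.\tag{6}
$$

For a regular hexagon of unit side, Eq. (6) reads $1\ne\frac12$ and $2\ne1+3^{-3/2}$. Both inequalities therefore persist under moderate distortion.

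By symmetry, two modes are supported on Q alone, with amplitudes $\frac12\mathrm{sgn}\,Y_i$ and $\frac12\mathrm{sgn}(X_iY_i)$. A closed pulse with $\theta_m=\pi$ on the first gives, up to a phase,

$$
\prod_{i<j\in\rm Q}\sigma_z^{(i)}\sigma_z^{(j)}=\prod_{i\in \rm Q}\sigma_z^{(i)} .
$$

Global rotations turn this into an exact flip $\mathcal F$ of the quartet.

Let $U(J)$ be a closed pulse with couplings $J\in\mathcal S=\mathrm{span}\{\mathbf b_m\mathbf b_m^T\}$. The four-pulse sequence $U(J)\,\mathcal F\,U(J')\,\mathcal F$ has couplings $J-J'$ on the first three bond types and $J+J'$ on the other five. It remains to show that $\mathcal S$ projects onto each of these two sets.

On the first three bond types, the matrices $\mathbf 1\mathbf 1^T$, $\mathbf X\mathbf X^T$ and $K$ give

$$
(1,1,1),\qquad \ell x_0(0,1,-1),\qquad(K_{\rm OQ},K^{\rm near}_{\rm PQ},K^{\rm far}_{\rm PQ}).
$$

These are independent by the second inequality in Eq. (6).

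For the other five, we use the COM mode, the two quartet modes, $\mathbf X$, and the remaining mode with the symmetry of $\mathbf X$. By orthogonality, that mode has amplitudes proportional to $(2x_0,-\ell)$ on the P and Q ions with $X>0$. These five modes give

$$
(1,1,1,1,1),\quad(0,0,1,-1,-1),\quad(0,0,-1,-1,1),
$$

$$
(0,-\ell^2,-x_0^2,x_0^2,-x_0^2),\quad(0,-4x_0^2,-\ell^2,\ell^2,-\ell^2).
$$

Their determinant has magnitude $4|\ell^4-4x_0^4|$, which is nonzero by the first inequality. All eight couplings are therefore independently adjustable.

To show that a single drive fails, let $\mathcal L$ be the graph Laplacian of the six spokes and six rim bonds. Accessibility requires $\mathcal L\in\mathcal S$ [3].

The vector $7\mathbf e_{\rm O}-\mathbf 1$ is a nondegenerate eigenvector of $\mathcal L$, so it must be a mode. This forces all spokes to have equal length. The mode $\mathbf X$ must also be an eigenvector of $\mathcal L$, which gives $(3\ell-2x_0)/\ell=(4x_0-\ell)/x_0$, or $\ell=2x_0$. The hexagon is then regular, and force balance requires $\omega_x=\omega_y$.

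### 8: Lower bound on the number of pulses

Consider sequences of $n_p$ pulses, each a global rotation or a single-mode factor of Eq. (3). Allow any target-independent initial motional state. Suppose that its second moments and all pulse parameters are bounded by a fixed power of $N$. Take $\epsilon=1/100$. We may assume $n_p\le N^2$.

The second moments stay polynomially bounded during the sequence. Rounding all parameters to a fine enough inverse-polynomial grid therefore changes the output by at most $\epsilon$. The outputs for a fixed input thus lie within $\epsilon$ of a set of $N^{O(n_p)}$ states.

Now apply invariant Ising gates to $|+\rangle^{\otimes N}$, with each orbit angle chosen from $\{0,0.1,\dots,0.7\}$. This gives at least $8^{N(N-1)/8}$ targets. Any two differ on some bond by an angle $\vartheta$ with $0.1\le|\vartheta|<\pi/4$.

Conditioned on the other spins, their overlap is the overlap of a product state with $\cos\vartheta\,|{++}\rangle+i\sin\vartheta\,|{--}\rangle$. Its modulus is at most $\cos\vartheta$, and this bound survives averaging over the other spins. The trace distance between the targets is therefore at least $\sin0.1>4\epsilon$. Distinct targets need distinct rounded sequences, so $n_p=\Omega(N^2/\log N)$.

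### 9: Error budget

*Pulse duration.* Exact multi-tone pulses are not essential. A resonant square pulse of fixed area and duration $T$ gives the desired kick, with all unwanted parameters in Eq. (3) of order $1/T$. Four such pulses on the COM mode make a loop.

Let $\nu$ be the minimum of the lowest mode frequency and the gaps separating the COM and tilt frequencies from all other mode frequencies. The constants in the $O(1/T)$ terms are polynomial in the pulse area and in $\omega_z/\nu$. Second moments along the ideal sequence are also polynomially bounded. A total duration polynomial in $N$, $\rho$, $\bar n$, $n_{\rm op}$, $1/\epsilon$ and $\omega_z/\nu$, in units of $1/\omega_z$, therefore suffices.

*Heating of the centre-of-mass mode.* A uniform noise field adds $\mathcal E(t)\sum_iz_i$ to Eq. (1). It couples only to the COM mode and leaves the addresses unchanged.

For a pulse that is closed on this mode, the Magnus formula gives two extra factors. One is a spin-independent COM displacement, which does not affect later pulses that are closed on the mode. The other is

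$$
\exp\Big(i\sum_i\sigma_z^{(i)}\int\mathcal E(t)\,y_{\rm COM}(t)\,dt\Big).
$$

For white noise, the variance of this angle is proportional to $\int y_{\rm COM}^2dt$.

Since $\sum_mS_m^2=N$, a loop can be made by driving all modes except the COM mode with the opposite phase [3,4]. Every kick and loop can then be built from square pulses of duration $T$ that are off resonance with the COM mode. These have $y_{\rm COM}=O(1/T)$.

By Method 2, the residual displacements and phases can be removed exactly by pulses of fixed duration and amplitude $O(T^{-1/2})$. Both contributions to $\int y_{\rm COM}^2dt$ are $O(1/T)$. For a fixed crystal, circuit and heating rate, the resulting infidelity therefore vanishes as $1/T$.

## References

1. M. Qiao *et al.*, arXiv:2204.07283; Nat. Phys. **20**, 623 (2024).
2. S.-A. Guo *et al.*, Nature **630**, 613 (2024).
3. A. Kyprianidis, A. J. Rasmusson and P. Richerme, arXiv:2310.07859.
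4. Y. Shapira *et al.*, Phys. Rev. A **101**, 032330 (2020); arXiv:2308.16036.
5. Y. Zhang and Z. Zhang, arXiv:2610.12314.
6. P. Richerme, arXiv:2502.13302.
7. Y. Solomons *et al.*, arXiv:2509.14331.
8. M. Orozco-Ruiz and F. Mintert, arXiv:2602.11326.
9. I. Jung *et al.*, arXiv:2602.10307.
10. J. D. Arias Espinoza *et al.*, arXiv:2103.10425.
11. D. Hayes, S. T. Flammia and M. J. Biercuk, New J. Phys. **16**, 083027 (2014); F. Rajabi *et al.*, npj Quantum Inf. **5**, 32 (2019).
12. R. T. Sutherland, R. Srinivas and D. T. C. Allcock, arXiv:2206.06546. This work proposes addressing through mode participation, using an additional electric drive.
13. H.-Y. Hu *et al.*, arXiv:2508.19075.
14. R. Gargiulo, R. Menta, V. Giovannetti and R. Zeier, arXiv:2604.18699.
15. P. Deliyannis and I. Marvian, arXiv:2606.12906.
16. S. Lloyd, Science **273**, 1073 (1996).
17. G. H. Wannier, Phys. Rev. **79**, 357 (1950).
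18. J. Haah, Quantum **3**, 190 (2019); G. H. Low, T. J. Yoder and I. L. Chuang, Phys. Rev. X **6**, 041067 (2016). For the earlier use of such sequences in magnetic-resonance slice selection, see J. Pauly *et al.*, IEEE Trans. Med. Imaging **10**, 53 (1991).
19. J. Sinanan-Singh, G. L. Mintzer, I. L. Chuang and Y. Liu, Quantum **8**, 1427 (2024). For qubit-induced nonlinear phase gates, see K. Park, P. Marek and R. Filip, New J. Phys. **20**, 053022 (2018).
20. D. A. Barrington, J. Comput. Syst. Sci. **38**, 150 (1989). For commutators in ensemble control, see J.-S. Li and N. Khaneja, Phys. Rev. A **73**, 030302 (2006).
21. D. Maslov and Y. Nam, New J. Phys. **20**, 033018 (2018).
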